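\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\bracket}[1]{\langle #1\rangle}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\BI}{\operatorname{BI}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Kirwan}{\operatorname{Kirwan}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\Mred}{M_{\mathrm{red}}}
\newcommand{\topd}{\mathrm{top}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newenvironment{pf}{\begin{trivlist}\item[]Proof:}{\qed\end{trivlist}}

\begin{document}

\title{Witten's Nonabelian Localization Without Normal Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Witten's nonabelian localization formula in the generality obtained by Sawin: a compact group acts on a possibly noncompact symplectic manifold, with a proper moment map having $0$ as a regular value. We trade the Gaussian factor in Witten's integral, a little at a time, for the exponential of its Chern--Weil form. By Stokes' theorem only a boundary term is lost, and when the Gaussian is used up what remains is the integral over the symplectic quotient. The resulting identity gives both the exact contribution of the zero level and the exponential bound on the remainder, without a local model for the manifold.
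\end{abstract}

\maketitle

\section*{Introduction}

In his study of two-dimensional gauge theory, Witten \cite{Witten92} found that intersection pairings on a symplectic quotient can be read off from an integral over the original Hamiltonian space. One multiplies a closed equivariant form by the exponential of the equivariant symplectic form and by a Gaussian $\exp(-\epsilon|\phi|^2/2)$, and integrates over the manifold and the Lie algebra. Inserting a further factor $\exp(tD\lambda)$ and letting $t\to\infty$ breaks the integral into contributions from the critical sets of $|\mu|^2$, the square of the moment map. When $0$ is a regular value of $\mu$, the contribution of $\mu^{-1}(0)$ is a polynomial in $\epsilon$ given by an integral over the quotient, and the rest is exponentially small as $\epsilon\to0$.

There are now several rigorous treatments. For compact manifolds, Jeffrey and Kirwan \cite{JK95} combine abelian localization with the symplectic normal form near $\mu^{-1}(0)$, Vergne \cite{Vergne96} follows Witten's deformation, and Liu \cite{Liu95} omits the deformation and completes the square. Paradan \cite{Paradan00}, Woodward \cite{Woodward05}, and Harada and Karshon \cite{HK12} work with distributions and also describe the higher contributions. The version that concerns us is the main theorem of Sawin \cite[Theorem 4.1 and Corollary 4.1]{Sawin05}, which allows any proper moment map and finite stabilizers, and treats both $t=0$ and $t=\infty$. His proof passes to the normal form, retracts the integrand onto $\mu^{-1}(0)$, shows with distribution-valued forms that $\lambda$ may be isotoped to a model one-form, rescales, and evaluates a double Gaussian integral shifted by the curvature.

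We prove the same theorem with none of these five steps. Near $\mu^{-1}(0)$ the function $-|\phi|^2/2$ is equivariantly cohomologous to an ordinary four-form $\Theta$. We put
\[
\exp\Bigl(-\frac s2|\phi|^2+(\epsilon-s)\Theta\Bigr),\qquad 0<s\le\epsilon,
\]
in place of the Gaussian. At $s=\epsilon$ nothing has changed. The derivative in $s$ is exact, so its integral is a boundary term, and this is small because $\mu\neq0$ on the boundary. As $s\to0$ the integral over $\phi$ becomes a delta function of $\mu$, leaving the integral over the quotient with the factor $\exp(\epsilon\Theta)$ already in place. Thus the dependence on $\epsilon$, which is what the normal form is used to compute, never has to be computed. We need to know the symplectic form only at the points of $\mu^{-1}(0)$, where linear algebra suffices.

The closest earlier argument is Witten's own. The idea of replacing $-|\phi|^2/2$ by $\Theta$, and the given form by a basic one, is his \cite[(2.19)--(2.22)]{Witten92}. He makes the substitution for a free action, inside a large $t$ stationary phase evaluation on a tubular neighborhood, and the remaining integral is evaluated on a model. Our contribution is to make the substitution continuously and at finite $t$. This removes both the stationary phase analysis and the model, and yields one exact formula, Equation (\ref{eq:exact}), for all $t\ge0$. The supporting lemmas are standard, and we include their proofs. Lemma \ref{lm:basic} goes back to Cartan (see \cite[Chapter 5]{GS99}) and to Chern and Simons \cite{CS74}. The Gaussian estimates of Section 3 are of the kind used in \cite{Witten92,Liu95,Sawin05}. Lemma \ref{lm:delta} combines the disintegration of Liouville measure, as in \cite{DH82}, with the use of a heat kernel as a delta function, as in \cite{Liu96}.

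Section 1 fixes notation and finds the region where the action is locally free. Section 2 constructs basic representatives on that region. Section 3 introduces Sawin's Basic Integral and the one estimate we need. Section 4 proves the main theorem, and then passes to the integral over the whole manifold under Sawin's growth hypotheses.

\section{Hamiltonian Spaces With Proper Moment Map}

Let $G$ be a compact Lie group of dimension $n$. Fix an invariant inner product on its Lie algebra $\lieg$. This identifies $\lieg^*$ with $\lieg$ and determines the measure $d\phi$ on $\lieg$ and the volume $\vol(G)$. A subscript $a$ refers to an orthonormal basis $e_1,\dots,e_n$.

Throughout, $G$ acts on a symplectic manifold $(M,\omega)$, preserving $\omega$, with a proper equivariant moment map $\mu\colon M\to\lieg$. We orient $M$ by $\omega$. Write $V_p\phi=\frac{d}{du}\big|_{u=0}\exp(-u\phi)p$ for the infinitesimal action, $\iota_\phi$ for contraction with $V\phi$, and $\iota_a$ for $\iota_{e_a}$. Our sign convention is
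\begin{equation}\label{eq:moment}
\iota_\phi\omega=-d\bracket{\mu,\phi}.
\end{equation}
Fix also an invariant Riemannian metric on $M$.

Since $\omega$ is nondegenerate, Equation (\ref{eq:moment}) shows that $d\mu_p$ is onto exactly when $V_p$ is injective, and that $p$ is critical for $|\mu|^2$ exactly when $V_p\mu_p=0$. For a regular value $r>0$ of $|\mu|^2$, the set
\[
M_r=\{p\in M : |\mu_p|^2\le r\}
\]
is a compact invariant manifold with (possibly empty) boundary.

Let $S$ be the closed set on which $V_p$ fails to be injective, and put
\[
\rho=\inf_S|\mu|^2,\qquad U=\{p\in M: |\mu_p|^2<\rho\},
\]
with $\rho=\infty$ if $S$ is empty. On $U$ the action is locally free and $\mu$ is a submersion.

\begin{lemma}\label{lm:rho}
If $0$ is a regular value of $\mu$, then $\rho>0$, and $\rho$ is the least positive critical value of $|\mu|^2$ (or $\infty$ if there is none).
\end{lemma}

\begin{pf}
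A critical point with $\mu_p\ne0$ lies in $S$, because $V_p\mu_p=0$. If $S$ is not empty, then by properness $\rho$ is attained at some $p\in S$, and $\mu_p\neq0$ because $0$ is a regular value. The local gradient flow of $|\mu|^2$ commutes with $G$ and so preserves $S$. Hence $|\mu|^2$ has a minimum at $p$ along its own gradient line, and $p$ is critical.
\end{pf}

\section{Equivariant Forms and Basic Forms}

\subsection{The Cartan Model}
An \emph{equivariant form} is a $G$-equivariant polynomial function of $\phi\in\lieg$ with values in complex differential forms. On these the odd derivation
\[
D=d+i\,\iota_\phi
\]
has square zero, and $\omega+i\bracket{\mu,\phi}$ is closed by Equation (\ref{eq:moment}). A form is \emph{basic} if it is invariant, independent of $\phi$, and killed by every $\iota_a$.

On $U$ choose a connection, that is, an equivariant $\lieg$-valued one-form $A$ with $\iota_\phi A=\phi$. For example, $A=(V^*V)^{-1}V^*$ will do. Equivariance gives $\iota_\phi dA=-[\phi,A]$, so the curvature $F=dA+\frac12[A,A]$ is killed by $\iota_\phi$, and
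\[
\Theta=\tfrac12\bracket{F,F}
\]
is a basic four-form.

\begin{lemma}\label{lm:basic}
Let $\alpha$ be a closed equivariant form on $U$. There are a closed basic form $\alpha_0$ and equivariant forms $\eta$ and $\gamma$ on $U$ such that
\begin{equation}\label{eq:primitives}
\alpha=\alpha_0+D\eta,\qquad \Theta+\tfrac12|\phi|^2=D\gamma.
\end{equation}
In particular $\Theta$ is closed.
\end{lemma}

\begin{pf}
We use the usual homotopy operator $\Phi=\sum_aA_a\,\partial/\partial\phi_a$ (compare \cite{GS99,Sawin05}). The operator
\[
E=\iota_\phi\Phi+\Phi\iota_\phi=\sum_a\phi_a\frac{\partial}{\partial\phi_a}+\sum_aA_a\iota_a
\]
commutes with $G$ and with $\iota_\phi$. It is invertible in each positive polynomial degree, since the $A_a\iota_a$ are commuting idempotents. Suppose $\alpha$ has polynomial degree $k>0$, with leading part $\alpha_k$, and let $\beta=E^{-1}\alpha_k$. From $D\alpha=0$ we get $\iota_\phi\alpha_k=0$, hence $\iota_\phi\beta=0$ and $\alpha_k=\iota_\phi\Phi\beta$. Therefore
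\[
\alpha+iD\Phi\beta=\alpha-\alpha_k+i\,d\Phi\beta
\]
has polynomial degree less than $k$. Repeating, we reach a $D$-closed form independent of $\phi$, and such a form is basic.

The Chern--Simons form $\CS=\bracket{A,dA}+\frac13\bracket{A,[A,A]}$ satisfies $d\,\CS=\bracket{F,F}$ by the Jacobi identity, and
\[
\iota_\phi\CS=\bracket{\phi,dA}+\bracket{A,[\phi,A]}+\bracket{\phi,[A,A]}=\bracket{\phi,dA}.
\]
Since $D\bracket{\phi,A}=\bracket{\phi,dA}+i|\phi|^2$, we may take $\gamma=\frac12(\CS-i\bracket{\phi,A})$.
\end{pf}

\subsection{The Symplectic Quotient}
Suppose $0$ is a regular value of $\mu$. Then $Z=\mu^{-1}(0)$ is a compact submanifold of $U$, and $\Mred=Z/G$ is a symplectic orbifold, of dimension $2m$ say. Forms on $\Mred$ are the same as basic forms on $Z$, the symplectic form is $\omega_0=\omega|_Z$, and integration is given by
\begin{equation}\label{eq:orbifold}
\int_{\Mred}\beta=\frac1{\vol(G)}\int_Z\beta\,A_1\cdots A_n,
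\end{equation}
where $Z$ is oriented by $\omega_0^mA_1\cdots A_n$. This is the orbifold integral in which a chart with stabilizer $H\subset G$ has weight $1/|H|$.

The Kirwan map is by definition restriction to $Z$, followed by the inverse of the isomorphism $H^*(\Mred)\to H^*_G(Z)$ induced by the inclusion of basic forms \cite[Chapter 5]{GS99}. So $\alpha_0|_Z$ represents $\Kirwan(\alpha)$. Following \cite{Sawin05} we write $c_2\in H^4(\Mred)$ for the characteristic class represented by $\bracket{F,F}=2\Theta$.

\section{The Basic Integral and Its Boundary Terms}

Let $\lambda=\bracket{V\mu,\,\cdot\,}$ be Witten's invariant one-form, and let $K=(2\pi)^n\vol(G)$. Suppose $N\subset M$ is a compact oriented invariant submanifold, possibly with boundary, and $\beta$ is an equivariant form defined near $N$. For $\epsilon>0$ and $t\ge0$ set
\[
I_N(\beta;\epsilon,t)=\frac1K\int_\lieg\int_N\beta\,
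\exp\Bigl(\omega+i\bracket{\mu,\phi}-\frac\epsilon2|\phi|^2+tD\lambda\Bigr)\,d\phi .
\]
The \emph{Basic Integral} of \cite{Sawin05} is
\[
\BI(\alpha,r,t)=I_{M_r}(\alpha;\epsilon,t).
\]
The exponential is $D$-closed, and $\iota_\phi$ produces no term of top degree on $N$, so Stokes' theorem gives
\begin{equation}\label{eq:stokes}
I_N(D\beta;\epsilon,t)=I_{\partial N}(\beta;\epsilon,t).
\end{equation}
The Gaussian allows differentiation under the integral sign. Differentiating in $t$ multiplies $\beta$ by $D\lambda$, and differentiating in $\epsilon$ multiplies it by $-\frac12|\phi|^2$.

In all estimates $\epsilon$ ranges over $(0,\epsilon_0]$, for an arbitrary fixed $\epsilon_0$, and implied constants are independent of $\epsilon$ and $t$.

\begin{lemma}\label{lm:estimate}
If $|\mu|^2>2c>0$ on $N$, then $I_N(\beta;\epsilon,0)=O(e^{-c/\epsilon})$. If in addition $V\mu$ has no zero on $N$, then for some $b>0$
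\[
I_N(\beta;\epsilon,t)=O(e^{-c/\epsilon-bt}).
\]
In particular this holds for $N=\partial M_r$ when $r>2c$ is a regular value of $|\mu|^2$.
\end{lemma}

\begin{pf}
Let $g_\epsilon(\xi)=(2\pi\epsilon)^{-n/2}e^{-|\xi|^2/2\epsilon}$. For a polynomial $q$,
\begin{equation}\label{eq:fourier}
\frac1{(2\pi)^n}\int_\lieg q(\phi)\,e^{i\bracket{\xi,\phi}-\epsilon|\phi|^2/2}\,d\phi=q(-i\partial_\xi)\,g_\epsilon(\xi),
\end{equation}
and this is $O\bigl(\epsilon^{-k}(1+|\xi|)^ke^{-|\xi|^2/2\epsilon}\bigr)$ for some $k$. Since $D\lambda=d\lambda+i\bracket{V^*V\mu,\phi}$, we apply this with $\xi=\mu+tV^*V\mu$, for which $|\xi|^2\ge|\mu|^2+2t|V\mu|^2$. The remaining factor $e^{\omega+t\,d\lambda}$ is polynomial in $t$. So, after increasing $k$,
\[
I_N(\beta;\epsilon,t)=O\Bigl(\epsilon^{-k}(1+t)^k\max_N e^{-|\mu|^2/2\epsilon-t|V\mu|^2/\epsilon}\Bigr).
\]
The strict inequality $\min_N|\mu|^2>2c$ absorbs $\epsilon^{-k}$. If $V\mu$ has no zero on $N$, then $|V\mu|^2/\epsilon_0\ge2b$ on $N$ for some $b>0$, and $(1+t)^ke^{-2bt}=O(e^{-bt})$.
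\end{pf}

\begin{corollary}\label{cr:large_t}
Let $r>2c>0$, with $r$ a regular value of $|\mu|^2$, and let $\beta$ be closed. Then $I_{M_r}(\beta;\epsilon,t)$ has a limit as $t\to\infty$, and for $0\le t\le\infty$
\[
I_{M_r}(\beta;\epsilon,t)=I_{M_r}(\beta;\epsilon,0)+O(e^{-c/\epsilon}).
\]
\end{corollary}

\begin{pf}
By Equation (\ref{eq:stokes}) the derivative in $t$ is $I_{\partial M_r}(\lambda\beta;\epsilon,t)$, which is $O(e^{-c/\epsilon-bt})$. Integrate in $t$.
\end{pf}

\section{The Contribution of a Regular Zero Level}

From now on $0$ is a regular value of $\mu$. The \emph{contribution of $\mu^{-1}(0)$} to the Basic Integral of a closed equivariant form $\alpha$ is
\[
C_0(\alpha)=\lim_{t\to\infty}\BI(\alpha,r,t),
\]
where $r>0$ lies below every positive critical value of $|\mu|^2$. By Lemma \ref{lm:rho} this means that $r<\rho$, so $M_r\subset U$.

\begin{lemma}\label{lm:delta}
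If $0<r<\rho$ and $\beta$ is a closed basic form on $U$, then for every $t\geq0$
\[
\lim_{\epsilon\to0}I_{M_r}(\beta;\epsilon,t)=\int_{\Mred}\beta\,e^{\omega_0}.
\]
\end{lemma}

\begin{pf}
By Corollary \ref{cr:large_t} we may take $t=0$. As $\mu$ is a submersion on $U$, the top degree part of $e^\omega\beta$ can be written $\sigma\,d\mu_1\cdots d\mu_n$. Equation (\ref{eq:fourier}) with $q=1$ and integration over the fibers of $\mu$ give
\[
\vol(G)\,I_{M_r}(\beta;\epsilon,0)=\int_{M_r}g_\epsilon(\mu)\,e^\omega\beta
=\int_{|\xi|^2\le r}g_\epsilon(\xi)\Bigl(\int_{\mu^{-1}(\xi)}\sigma\Bigr)d\xi .
\]
The inner integral is continuous in $\xi$ by properness, and $g_\epsilon$ is an approximate identity, so the right side tends to $\int_Z\sigma$.

To identify $\sigma$, work at a point of $Z$, where $\iota_ad\mu=-[e_a,\mu]=0$. There the form $\psi=e^\omega\beta\prod_{j<a}(d\mu_jA_j)$ satisfies $\iota_a\psi=-d\mu_a\,\psi$, by Equation (\ref{eq:moment}). Applying $\iota_a$ to the identity $A_a\psi_\topd=0$ gives
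\[
\psi_\topd=A_a\,\iota_a\psi_\topd=(d\mu_aA_a\,\psi)_\topd .
\]
Taking $a=1,\dots,n$ in turn, we find
\[
(e^\omega\beta)_\topd=\Bigl(e^\omega\beta\prod_{a=1}^n(d\mu_aA_a)\Bigr)_\topd .
\]
Thus $\sigma|_Z$ is the top degree part of $\pm\beta e^{\omega_0}A_1\cdots A_n$, with a sign depending only on $n$. For $\beta=1$ the form $\sigma$ is positive in the fiber orientation, so the sign disappears when $Z$ is oriented as in Equation (\ref{eq:orbifold}). That equation now gives the result.
\end{pf}

\begin{theorem}\label{th:main}
Let $\mu$ be proper with $0$ as a regular value, and let $\alpha$ be a closed equivariant form on $M$. Then for every $\epsilon>0$ the contribution $C_0(\alpha)$ equals the polynomial
\[
P(\epsilon)=\int_{\Mred}\Kirwan(\alpha)\exp\Bigl(\omega_0+\frac\epsilon2c_2\Bigr).
\]
More precisely, for $0<r<\rho$ and $t\ge0$, with $\alpha_0,\eta,\gamma$ as in Lemma \ref{lm:basic},
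\begin{equation}\label{eq:exact}
\begin{split}
\BI(\alpha,r,t)=P(\epsilon)&+I_{\partial M_r}(\eta;\epsilon,t)\\
&-\int_0^\epsilon I_{\partial M_r}\bigl(\gamma\,\alpha_0\,e^{(\epsilon-s)\Theta};s,t\bigr)\,ds .
\end{split}
\end{equation}
\end{theorem}

\begin{pf}
Fix $\epsilon$ and $t$. Since $\Theta$ is nilpotent, $\beta_s=\alpha_0e^{(\epsilon-s)\Theta}$ is a polynomial in $s$ whose coefficients are closed basic forms. Lemmas \ref{lm:estimate} and \ref{lm:delta} will be applied to it one coefficient at a time. Put
\[
f(s)=I_{M_r}(\beta_s;s,t),\qquad 0<s\le\epsilon .
\]
By Lemma \ref{lm:delta},
\[
\lim_{s\to0}f(s)=\int_{\Mred}\alpha_0\,e^{\epsilon\Theta+\omega_0}=P(\epsilon).
\]
By Equations (\ref{eq:primitives}) and (\ref{eq:stokes}),
\begin{align*}
f(\epsilon)&=I_{M_r}(\alpha-D\eta;\epsilon,t)=\BI(\alpha,r,t)-I_{\partial M_r}(\eta;\epsilon,t),\\
f'(s)&=-I_{M_r}\bigl((\Theta+\tfrac12|\phi|^2)\beta_s;s,t\bigr)=-I_{\partial M_r}(\gamma\beta_s;s,t).
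\end{align*}
By Lemma \ref{lm:estimate} both boundary integrals are $O(e^{-bt})$, uniformly for $0<s\le\epsilon$. Integrating $f'$ over $(0,\epsilon]$ gives Equation (\ref{eq:exact}), and letting $t\to\infty$ gives $C_0(\alpha)=P(\epsilon)$.
\end{pf}

The first assertion is \cite[Theorem 4.1]{Sawin05}. (The formula printed there has a stray $\int_\lieg d\phi$ in front, which is absent from the last line of its proof.) The case $t=0$ of the next statement contains \cite[Corollary 4.1]{Sawin05}, and makes its exponent explicit.

\begin{corollary}\label{cr:main}
Under the same hypotheses, let $r>0$ be any regular value of $|\mu|^2$, and let $0<c<\frac12\min(r,\rho)$. Then, uniformly for $0\le t\le\infty$,
\[
\BI(\alpha,r,t)=P(\epsilon)+O(e^{-c/\epsilon}).
\]
This is the only way to write $\BI(\alpha,r,t)$ as a polynomial in $\epsilon$ plus a term that is exponentially small as $\epsilon\to0$.
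\end{corollary}

\begin{pf}
By Corollary \ref{cr:large_t} we may take $t=0$. Choose $r'$ with $2c<r'<\min(r,\rho)$. Then $\BI(\alpha,r,0)-P(\epsilon)$ consists of the integral over the shell $r'\le|\mu|^2\le r$ and the two boundary terms of Equation (\ref{eq:exact}) for $M_{r'}$. Each is $O(e^{-c/\epsilon})$ by Lemma \ref{lm:estimate}, since $e^{-c/s}\le e^{-c/\epsilon}$ for $s\le\epsilon$. Uniqueness holds because a polynomial vanishing to infinite order at $0$ is zero.
\end{pf}

Finally we let $r\to\infty$, which requires a growth condition. The following contains \cite[Proposition 4.2]{Sawin05}, where the bound is imposed on the derivative of the symplectic volume $\Vol(M_r)$. Integrating that bound gives ours, with a larger $\kappa$.

\begin{proposition}\label{pr:whole}
Suppose in addition that the metric comes from an almost complex structure compatible with $\omega$. Suppose that $\Vol(M_r)$, and the supremum over $M_r$ of the norms of the coefficients of $\alpha$, are $O(e^{\kappa\sqrt r})$ for some $\kappa>0$. Then $\lim_{r\to\infty}\BI(\alpha,r,0)$ exists for every $\epsilon>0$, and equals $P(\epsilon)+O(e^{-c/\epsilon})$ whenever $0<c<\rho/2$.
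\end{proposition}

\begin{pf}
The norm of $\omega$ is constant. So by Equation (\ref{eq:fourier}), once $\phi$ has been integrated out, the integrand is bounded by a constant multiple of
\[
\epsilon^{-k}(1+|\mu|)^k\,e^{\kappa|\mu|-|\mu|^2/2\epsilon}
\]
times the symplectic volume form. Choose $c'$ and $r'$ with $2c<2c'<r'<\rho$. Outside $M_{r'}$ we have $|\mu|^2/2\epsilon\ge c'/\epsilon+b|\mu|^2$, where $b=(\frac12-c'/r')/\epsilon_0>0$. The function $(1+|\mu|)^ke^{\kappa|\mu|-b|\mu|^2}$ is integrable on $M$, as one sees by applying the volume bound to the shells $j\le|\mu|<j+1$. Hence the integral over $M\setminus M_{r'}$ converges absolutely and is $O(\epsilon^{-k}e^{-c'/\epsilon})$, so also $O(e^{-c/\epsilon})$. Corollary \ref{cr:main} accounts for the integral over $M_{r'}$.
\end{pf}

\end{document}
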